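\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title[The Kalton--Roberts theorem on distributive lattices]{Approximate modularity: the distributive lattices\\ that obey the Kalton--Roberts theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kalton and Roberts [\emph{Trans.~Amer.~Math.~Soc.}, 278 (1983), 803--816], a real function on a set algebra that satisfies the modular identity up to an error of $1$ lies within a universal constant of a modular function. We determine all lattices of sets, finite or infinite, on which the modular identity is stable in this sense. There are exactly two obstructions: large grids and large dyadic lattices must not occur as quotients. Equivalently, the prime spectrum must be a finite union of weak orders. We also find the order of the worst stability constant. It is $\log m$ for lattices of subsets of an $m$-element set, and it is linear both in the Krull dimension and in the width of the spectrum.
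\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a distributive lattice. Up to isomorphism, this is a non-empty family of sets closed under union and intersection. A function $f\colon L\to\mathbb R$ is \emph{$\varepsilon$-modular} if
\[
|f(A)+f(B)-f(A\cup B)-f(A\cap B)|\leqslant\varepsilon\qquad(A,B\in L).
\]
The $0$-modular functions are called \emph{modular functions}, or valuations, and form a linear space $\Mod(L)$. With distance measured in the supremum norm, put
\[
K(L)=\sup\{\dist(f,\Mod(L))\colon f\text{ is $1$-modular}\}\in[0,\infty].
\]
We call $L$ \emph{stable} if $K(L)<\infty$.

Kalton and Roberts \cite{KR} showed that all set algebras are stable, with a common constant. Their theorem is a basic tool in the study of twisted sums and vector measures. Most later work concerns the size of the constant. In the original, additive formulation, the upper bound $44.5$ was lowered to $38.8$ by Bondarenko, Prymak, and Radchenko \cite{BPR} and to $18.71$ by Ho and Kania \cite{HK}. Gnacik, Guzik, and Kania \cite{GGK} raised Pawlik's lower bound $3/2$ \cite{Paw} to $3$. For the modular formulation, Feige, Feldman, and Talgam-Cohen \cite[Theorem 1.1]{FFT} obtained a constant below $12.65$. We shall use only that
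\begin{equation}\label{eq:KR}
K(L)\leqslant 13\quad\text{for every finite Boolean lattice }L.
\end{equation}

\begin{remark}[Qualitative and quantitative stability]\label{rem:open}
If every $1$-modular function on $L$ is at a finite distance from $\Mod(L)$, then $K(L)<\infty$. Indeed, let $Q$ be the space of functions that are $\varepsilon$-modular for some $\varepsilon$, with the least such $\varepsilon$ as a seminorm. Consider the vectors $\delta_A+\delta_B-\delta_{A\cup B}-\delta_{A\cap B}$ in the free vector space over $L$. Then $Q/\Mod(L)$ is the space of linear functionals on their span that are bounded on these vectors, so it is complete. By assumption, the bounded operator $\ell_\infty(L)\to Q/\Mod(L)$ is onto, and the open mapping theorem applies.
\end{remark}

\subsection*{Beyond set algebras}

The modular identity makes no reference to complements, so one may ask on which lattices it is stable. The effort to extend the Kalton--Roberts theorem to lattices is noted in \cite{GGK}. Badora, Kochanek, and Przebieracz \cite{BKP} proved Ulam-type theorems for homomorphisms between lattices, and Kania \cite{Kan} gave a blockwise version of the theorem for orthomodular lattices. For real functions on distributive lattices we know of no earlier criterion or counterexample.

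We solve the problem for all distributive lattices. The theorem does not extend in general, but it does hold for a large class that can be described exactly.

\section{Main results}

All logarithms are to base $2$, and $C$ denotes universal constants. The \emph{spectrum} of $L$ is the set of its prime ideals, ordered by inclusion. If $L$ is finite, then it is isomorphic to the lattice $\J(P)$ of down-sets of a finite poset $P$, and its spectrum is $P$. A \emph{quotient} is a homomorphic image.

The two obstructions are the following.
\begin{itemize}
\item The \emph{grid} $G_n=\{0,1,\ldots,n\}^n$. Its spectrum $P_n$ consists of $n$ mutually incomparable chains with $n$ points each.
\item The \emph{dyadic lattice} $D_n=\J(T_n)$. Here $T_n$ is the set of dyadic intervals $[a,b)\subseteq[0,1)$ of length at least $2^{-n}$, and $I<J$ means that $I$ lies entirely to the left of $J$.
\end{itemize}
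Thus $T_n$ consists of two copies of $T_{n-1}$, one entirely below the other, and one more point incomparable with all the rest.

A \emph{weak order} is a poset in which no two points $x<y$ are both incomparable with a third; that is, it contains no copy of $T_1$. Equivalently, it consists of antichains placed one above another. Chains and antichains are weak orders. Let $s(L)\in\{1,2,\ldots,\infty\}$ be the least number of weak orders that cover the spectrum of $L$.

\begin{maintheorem}
For a distributive lattice $L$ the following conditions are equivalent:
\begin{enumerate}
\item every $1$-modular function on $L$ is at a finite distance from a modular function;
\item $K(L)<\infty$;
\item for some $n\geqslant2$, neither $G_n$ nor $D_n$ is a quotient of $L$;
\item the spectrum of $L$ is a finite union of weak orders.
\end{enumerate}
Moreover, there is a universal function $\Phi$ such that, whenever $s=s(L)$ is finite,
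\begin{equation}\label{eq:main}
\tfrac1{12}\sqrt{\log s}-1\leqslant K(L)\leqslant\Phi(s).
\end{equation}
For finite lattices one may take $\Phi(s)=Cs\log(s+1)$.
\end{maintheorem}

So a class of finite lattices of sets admits a common Kalton constant precisely when $s(L)$ is bounded on it. Set algebras have $s=1$, since their spectra are antichains.

Recall that the \emph{Krull dimension} of $L$ is the supremum of those $d$ for which the spectrum contains a chain with $d+1$ points.

\begin{corollary}\leavevmode
\begin{enumerate}
\item Quotients and finite subdirect products of stable lattices are stable.
\item A class of distributive lattices closed under finite products has bounded constants $K(L)$ if and only if it has bounded Krull dimension.
\item The lattice of closed subsets of a metrisable space $Y$ is stable if and only if the derived set $Y^{(n)}$ is empty for some finite $n$.
\item Neither Young's lattice nor the lattice of positive integers under divisibility is stable.
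\end{enumerate}
\end{corollary}

In Section~\ref{sec:constants} we determine how fast $K(L)$ can grow with the standard parameters of $L$.

\begin{remark}[Origins of the method]
The duality in Lemma~\ref{lem:sort}(iii) is familiar for set algebras; see \cite{CDDK,FFT}. The function that we use on the grid is an entropy, as in Ribe's example \cite{Ribe}. The number $s(L)$ is the subchromatic number \cite{AJHL} of the incomparability graph of the spectrum, and the graphs of the posets $T_n$ are known obstructions to subcolouring interval graphs \cite{BFNW,GGPR}. The induction in Lemma~\ref{lem:structure} was suggested by the partition theorem of Chudnovsky, Scott, and Seymour \cite{CSS} for graphs that exclude a pair of induced subgraphs. We argue directly, because we need much smaller bounds and a topological version.
\end{remark}

\section{Proof of the main result}

\subsection{Sorting}

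Regard $L$ as a lattice of sets. The \emph{sorted form} of a tuple $(A_1,\ldots,A_N)$ in $L$ is the chain $A_1^*\subseteq\dots\subseteq A_N^*$, where $A_j^*$ is the set of points that lie in at least $N+1-j$ of the sets $A_i$. Each $A_j^*$ is a lattice polynomial in the $A_i$. Hence it belongs to $L$, and sorting commutes with homomorphisms. Two $N$-tuples are \emph{balanced} if they have the same sorted form, that is, if they cover each point the same number of times.

For $i<j$, a \emph{comparator} replaces $(A_i,A_j)$ by $(A_i\cap A_j,A_i\cup A_j)$. It preserves the sorted form, and it changes $\sum_i f(A_i)$ by at most $1$ when $f$ is $1$-modular. Let $\sigma(N)$ be the least length of a sequence of comparators that sorts all sequences of $N$ zeros and ones. The function $\sigma$ is non-decreasing and $\sigma(N)\leqslant\binom N2$. Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} proved that
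\begin{equation}\label{eq:AKS}
\sigma(N)\leqslant CN\log N.
\end{equation}
We need \eqref{eq:AKS} only for the quantitative statements.

\begin{lemma}\label{lem:sort}
Let $f\colon L\to\mathbb R$.
\begin{enumerate}
\item If $f$ is $1$-modular and the $N$-tuples $(A_i)$ and $(B_i)$ are balanced, then
\[
\Big|\sum_i f(A_i)-\sum_i f(B_i)\Big|\leqslant2\sigma(N).
\]
\item Let $h_1,\ldots,h_s$ be lattice homomorphisms from $L$ to the chain $\mathbb Z$. At most $sN$ comparators turn any given $N$-tuple into one along which every $h_a$ is non-decreasing.
\item We have
\begin{equation}\label{eq:dual}
\dist(f,\Mod(L))=\sup\frac1{2N}\sum_{i=1}^N\big(f(A_i)-f(B_i)\big),
\end{equation}
where the supremum is over all $N$ and all balanced pairs of $N$-tuples. It is attained if $L$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Comparators act pointwise, so $\sigma(N)$ of them turn either tuple into the common sorted form.

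(ii) Fix $a$. For $i=1,\ldots,N-1$ in turn, find a position $j\geqslant i$ at which $h_a$ is least and, if $j>i$, apply the comparator to $i$ and $j$. This sorts the values of $h_a$, and no later comparator changes them. Repeat for each $a$.

(iii) Suppose first that $L=\J(P)$ is finite. The modular functions are those of the form $A\mapsto c+\sum_{p\in A}c_p$. Indeed, for a modular function the increment caused by adding a point $p$ to a down-set does not depend on that down-set. By the Hahn--Banach theorem, the distance is therefore the maximum of $\frac12(\int f\,d\lambda-\int f\,d\lambda')$ over pairs of probability measures on $L$ that give equal mass to $\{A\colon p\in A\}$ for each $p$. These pairs form a rational polytope. The maximum is attained at a vertex, and clearing denominators gives two balanced tuples.

In general, finitely generated sublattices of $L$ are finite. By Tychonoff's theorem, $\dist(f,\Mod(L))$ is the supremum of $\dist(f|_M,\Mod(M))$ over the finite sublattices $M$.
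\end{proof}

\subsection{The two obstructions}

\begin{lemma}\label{lem:obstructions}
If $G_n$ is a quotient of $L$, then $K(L)\geqslant\frac14\log n$. If $D_n$ is a quotient of $L$, then $K(L)\geqslant\frac1{32}(n-1)$.
\end{lemma}

\begin{proof}
Let $f$ be $1$-modular on a quotient of $L$ and let $(A_i)$ be an $N$-tuple in that quotient. Pull $f$ back to $L$, lift the tuple, and compare the lift with its sorted form. By \eqref{eq:dual},
\begin{equation}\label{eq:lower}
K(L)\geqslant\frac1{2N}\Big|\sum_{i=1}^N\big(f(A_i)-f(A_i^*)\big)\Big|.
\end{equation}

\emph{The grid.} For $x\in G_n$ let $p_x$ be the empirical distribution of its $n$ coordinates. Put $f(x)=\frac12H(p_x)$, where $H$ is the Shannon entropy. We have $p_x+p_y=p_{x\vee y}+p_{x\wedge y}$. Any two probability vectors satisfy
\[
2H\big(\tfrac{p+q}2\big)-2\leqslant H(p)+H(q)\leqslant2H\big(\tfrac{p+q}2\big),
\]
so $f$ is $1$-modular. It equals $\frac12\log n$ on each of the $n$ cyclic shifts of $(1,\ldots,n)$. The sorted form of this tuple consists of constant vectors, on which $f$ vanishes. Now apply \eqref{eq:lower}.

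\emph{The dyadic lattice.} Put $N=2^n$. The intervals of length $1/N$ form a chain in $T_n$, so those that belong to a given $A\in D_n$ fill an interval $[0,t(A))$. The map $t$ is a lattice homomorphism into $[0,1]$. For $I=[a,b)\in T_n$ with midpoint $c$, define
\[
\psi_I(u)=\frac{\dist(u,\{a,c,b\})}{2|I|}\,\big(\mathbf 1_{(a,c)}(u)-\mathbf 1_{(c,b)}(u)\big).
\]
This function has Lipschitz constant $1/(2|I|)$. Set
\[
f(A)=\sum_{I\in A}\psi_I(t(A)).
\]
Let $A,B\in D_n$ with $\delta=t(B)-t(A)\geqslant0$. Then
\[
f(A)+f(B)-f(A\cap B)-f(A\cup B)=\sum_{I\in A\setminus B}\big(\psi_I(t(A))-\psi_I(t(B))\big).
\]
The sum is zero if $\delta=0$, so let $\delta>0$. As $A$ and $B$ are down-sets, each $I=[a,b)\in A\setminus B$ satisfies $a\leqslant t(A)<t(B)\leqslant b$. There is at most one such interval of each length, and that length is at least $\delta$. The sum is thus at most $\frac12(1+\frac12+\frac14+\cdots)=1$ in absolute value. Hence $f$ is $1$-modular.

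For $u\in\{1/N,2/N,\ldots,1\}$ let $A_u$ consist of those $I$ for which $b\leqslant u$ or $a<u<c$. This is a down-set. The intervals $(a,c)$ and $(c,b)$ contain equally many values of $u$, so the sorted form is given by $A_u^*=\{I\colon c<u\}$. Since $t(A_u)=t(A_u^*)=u$,
\[
f(A_u)-f(A_u^*)=\sum_{I\in T_n}|\psi_I(u)|.
\]
If $|I|\geqslant4/N$, the trapezoidal rule is exact for $|\psi_I|$ and gives $\sum_u|\psi_I(u)|=N|I|/16$. Each of the $n-1$ lengths concerned therefore contributes $N/16$, and \eqref{eq:lower} completes the proof.
\end{proof}

\subsection{Covering the spectrum}

Adjoining a new least and a new greatest element to $L$ adds only trivial modular equations, so it does not change $K(L)$. It adds a least and a greatest point to the spectrum, which affects neither $s(L)$ nor condition (iii) of the Main Theorem. We may therefore assume that $L$ is bounded.

We use Priestley duality \cite[Chapter 11]{DP}. The spectrum $X$ is a compact Hausdorff space with a base of clopen sets, its order is closed in $X\times X$, and $L$ is the lattice of its clopen down-sets. If $F$ is closed, then so are the down-set $\down F$ and the up-set $\up F$ that it generates. Every closed down-set is a directed intersection of clopen down-sets, and likewise for up-sets. For a finite poset $P$, the lattice $\J(P)$ is a quotient of $L$ if and only if $X$ contains a copy of $P$ with the induced order. A reader interested only in finite lattices may ignore the topology and take $M=L$ below.

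Fix a finite sublattice $M\subseteq L$ that contains $\varnothing$ and $X$. Write $x\preceq y$ if every member of $M$ that contains $y$ also contains $x$. This is a preorder, and $x\leqslant y$ implies $x\preceq y$. Its equivalence classes will be called \emph{cells}. They are clopen and form a finite poset under $\preceq$. Comparability of points always refers to $\leqslant$.
\begin{itemize}
\item An \emph{$M$-chain} is a chain in $X$ whose points lie in distinct cells.
\item A set is \emph{flat} if it contains no two-point $M$-chain.
\item A \emph{stack} is a finite sequence $Z_1,\ldots,Z_l$ of flat clopen sets, its \emph{blocks}, such that $x\preceq y$ whenever $x\in Z_i$, $y\in Z_j$, and $i<j$.
\end{itemize}
The two-point $M$-chains form a closed subset of $X\times X$. By compactness, every closed flat set therefore has a flat clopen neighbourhood.

For $F\subseteq X$, let $s_M(F)$ be the least number of stacks whose blocks cover $F$. This set function is monotone and subadditive, and every $F$ has a clopen superset with the same value of $s_M$.

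\begin{lemma}\label{lem:height}
If $F$ is closed and every $M$-chain in $F$ has at most $h$ points, then $s_M(F)\leqslant h$.
\end{lemma}

\begin{proof}
For $h=0$ the set $F$ is empty. For $h\geqslant1$, the top points of the $h$-point $M$-chains in $F$ form a closed flat set. Remove a flat clopen neighbourhood of this set and use induction.
\end{proof}

\begin{lemma}\label{lem:ideals}
Let $F$ be closed and contain no copy of $P_n$. Suppose that $s_M(F\cap\down y)\leqslant t$ for all $y\in F$, or that $s_M(F\cap\up y)\leqslant t$ for all $y\in F$. Then $s_M(F)\leqslant n(t+n)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first case. Put $F_0=F$. Suppose that the closed set $F_j$ contains an $n$-point $M$-chain. Take a longest $M$-chain in $F_j$, and let $z=z_1<\dots<z_n=y$ be its top $n$ points. By maximality, $M$-chains in $F_j\cap\up z$ have at most $n$ points. By Lemma~\ref{lem:height} and the hypothesis, there is a clopen set $U_j\supseteq F_j\cap(\up z\cup\down y)$ with $s_M(U_j)\leqslant t+n$. Put $F_{j+1}=F_j\setminus U_j$.

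Each point of $F_{j+1}$ is incomparable with all of $z_1,\ldots,z_n$. The chosen chains are thus mutually incomparable, and the process stops after at most $n-1$ steps. By Lemma~\ref{lem:height}, the remaining set is covered by $n-1$ stacks.
\end{proof}

\begin{lemma}\label{lem:local}
Let $F$ be closed. Suppose that $s_M(F')\leqslant t$ whenever $F'\subseteq F$ is closed and some point of $F$ is incomparable with every point of $F'$. Then $s_M(F)\leqslant4(t+1)$.
\end{lemma}

\begin{proof}
Form a graph on the cells that meet $F$ by joining two of them when they are incomparable under $\preceq$. Let $N(u)$ consist of a vertex $u$ and its neighbours. The part of $F$ in the neighbours of $u$ is closed, and all its points are incomparable with any point of $F\cap u$. The cell $u$ itself is flat. Hence the part of $F$ in the cells of $N(u)$ is covered by $t+1$ stacks. We may take their blocks inside those cells.

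Fix a linear extension of $\preceq$. In each component of the graph choose a shortest path $u_0,\ldots,u_l$ from its first vertex to its last. Any other vertex of the component lies, in the linear extension, after some $u_i$ and before $u_{i+1}$. It cannot be comparable with both, as they are incomparable. So the sets $N(u_i)$ cover the component.

Collect the sets $N(u_i)$, from all components, for which $i$ has a given residue modulo $4$. They are connected and pairwise disjoint, and no edge joins two of them. Vertices $u$ and $u'$ from two different such sets are therefore comparable. By transitivity, the direction of the comparison does not change when $u$ or $u'$ moves along an edge within its own set. Hence the sets lie one above another, and their stacks can be concatenated into $t+1$ stacks. The four residues together cover $F$.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $n,k\geqslant1$. If a closed set $F\subseteq X$ contains no copy of $P_n$ and no copy of $T_k$, then $s_M(F)\leqslant(10n)^k$.
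\end{lemma}

\begin{proof}
We use induction on $k$. Let $F'$ be as in Lemma~\ref{lem:local}. Since $F$ omits $T_k$, the set $F'$ does not contain two copies of $T_{k-1}$ with one entirely below the other. For $k=1$ this says that $F'$ is an antichain, so $s_M(F)\leqslant8$ by Lemmas~\ref{lem:height} and~\ref{lem:local}.

Let $k\geqslant2$ and $t=(10n)^{k-1}$. Since $T_{k-1}$ has no greatest point, a copy of it in $\down y$ does not contain $y$. Thus, for $y\in F'$, one of the closed sets $F'\cap\down y$ and $F'\cap\up y$ omits $T_{k-1}$. By the induction hypothesis, $F'$ is covered by
\[
O_-=\{y\in X\colon s_M(F'\cap\down y)\leqslant t\}\quad\text{and}\quad O_+=\{y\in X\colon s_M(F'\cap\up y)\leqslant t\}.
\]
These sets are open. Indeed, let $y\in O_-$ and take a clopen $U\supseteq F'\cap\down y$ with $s_M(U)\leqslant t$. The complement of $\up(F'\setminus U)$ is then a neighbourhood of $y$ inside $O_-$. The argument for $O_+$ is symmetric.

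Consequently, $F'$ is the union of a closed subset of $O_-$ and a closed subset of $O_+$. Lemma~\ref{lem:ideals} applies to both and gives $s_M(F')\leqslant2n(t+n)$. As $t\geqslant10n$, Lemma~\ref{lem:local} yields
\[
s_M(F)\leqslant8n(t+n)+4\leqslant10nt.\qedhere
\]
\end{proof}

A set $Z$ is \emph{convex} if $Z=\up Z\cap\down Z$. The next lemma is needed only for infinite lattices.

\begin{lemma}\label{lem:convex}
If $s_M(X)\leqslant r$, then there are at most $3^r$ stacks whose blocks are convex and together partition $X$.
\end{lemma}

\begin{proof}
Take $r$ stacks that cover $X$. If a cell meets two or more blocks of one stack, remove it from these blocks and insert the whole cell as a new block directly after the first of them. The result is again a stack. So we may assume that each cell meets at most one block of each stack.

Let $Z$ be a block. If $z\leqslant x\leqslant y\leqslant z'$ with $z,z'\in Z$, then all four points lie in one cell. Hence the closed set $\up Z\cap\down Z$ is flat and meets the same cells as $Z$. By compactness there are a clopen down-set $U\supseteq Z$ and a clopen up-set $W\supseteq Z$ such that $U\cap W$ also has these two properties. Replace $Z$ by $U\cap W$.

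Define $\tau\colon X\to\{0,1,2\}^r$ as follows. If the cell of $x$ meets the block $U\cap W$ of the $a$-th stack, let $\tau_a(x)$ be $0$, $1$, or $2$ according as $x$ lies in $U\setminus W$, $U\cap W$, or $X\setminus U$. If the cell meets no block of that stack, let $\tau_a(x)=0$. The map $\tau$ is continuous, and it is order-preserving on each cell.

For each value $\theta$ of $\tau$, choose $a$ with $\theta_a=1$. The intersections of $\tau^{-1}(\theta)$ with the blocks of the $a$-th stack form a stack and partition $\tau^{-1}(\theta)$. They are convex, because two comparable points of a block and all points between them lie in one cell, where $\tau$ preserves order.
\end{proof}

\subsection{Constructing the modular function}

\begin{lemma}\label{lem:approx}
Suppose that the blocks of $s$ stacks are convex and partition $X$. Then every $1$-modular function $f$ on $L$ satisfies
\[
\dist(f|_M,\Mod(M))\leqslant2\sigma(2s+1)+53s.
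\]
\end{lemma}

\begin{proof}
Discard the empty blocks and let $Z$ be a block. By convexity, $\down Z\setminus Z$ is a closed down-set, so it lies in some $V_Z\in L$ that is disjoint from $Z$. Since $Z$ is flat, $V_Z\cup(E\cap Z)$ is a down-set for every union $E$ of cells. These sets form a finite Boolean sublattice of $L$. For $A\in M$ put $A_Z=V_Z\cup(A\cap Z)$. By \eqref{eq:KR} there is a modular function $\nu_Z$ on $M$, depending only on $A\cap Z$, such that
\[
|f(A_Z)-\nu_Z(A)|\leqslant13\qquad(A\in M).
\]
The function $g=f|_M-\sum_Z\nu_Z$ is $1$-modular and has the same distance from $\Mod(M)$ as $f|_M$.

Suppose that the symmetric difference of $A,B\in M$ meets exactly the blocks $Z^1,\ldots,Z^r$. Then the tuples
\[
(A,B_{Z^1},\ldots,B_{Z^r})\quad\text{and}\quad(B,A_{Z^1},\ldots,A_{Z^r})
\]
are balanced, and $\nu_Z(A)=\nu_Z(B)$ for all other blocks. Lemma~\ref{lem:sort}(i) gives
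\begin{equation}\label{eq:few}
|g(A)-g(B)|\leqslant2\sigma(r+1)+26r.
\end{equation}

Mark one point in every block. Let $Z_1,\ldots,Z_l$ be the $a$-th stack. A set $A\in M$ contains an initial segment of its marked points; let $h_a(A)$ be the length of that segment. Then $h_a\colon M\to\mathbb Z$ is a lattice homomorphism. If $h_a(A)=j$, then $A$ contains $Z_i$ for $i<j$ and is disjoint from $Z_i$ for $i>j+1$. Hence two members of $M$ with the same marked points differ on at most $2s$ blocks.

Now let $(A_i)$ be any $N$-tuple in $M$. By Lemma~\ref{lem:sort}(ii), at most $sN$ comparators turn it into a tuple $(B_i)$ along which all $h_a$ are non-decreasing. Each marked point then belongs to a final segment of the sets $B_i$. Since comparators preserve the number of sets that contain a point, $B_i$ and $A_i^*$ have the same marked points. By \eqref{eq:few},
\[
\Big|\sum_{i=1}^N\big(g(A_i)-g(A_i^*)\big)\Big|\leqslant sN+N\big(2\sigma(2s+1)+52s\big).
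\]
Balanced tuples share their sorted form, so the assertion follows from \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Conditions (i) and (ii) are equivalent by Remark~\ref{rem:open}, and (ii) implies (iii) by Lemma~\ref{lem:obstructions}.

Suppose that $X$ contains neither $P_n$ nor $T_k$, and put $q=3^{(10n)^k}$. Lemmas~\ref{lem:structure}, \ref{lem:convex}, and~\ref{lem:approx} apply to every $M$. Any two tuples lie in some $M$, so \eqref{eq:dual} gives
\begin{equation}\label{eq:upper}
K(L)\leqslant2\sigma(2q+1)+53q.
\end{equation}
Next, let $P\subseteq X$ be finite and apply Lemma~\ref{lem:structure} with $\J(P)$ in place of both $L$ and $M$. Here cells are points and flat sets are antichains, so the union of a stack is a weak order. Thus $P$ can be coloured with $(10n)^k$ colours without a monochromatic copy of $T_1$. By Tychonoff's theorem the same holds for $X$, whence
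\begin{equation}\label{eq:s}
s(L)\leqslant(10n)^k.
\end{equation}
In particular, (iii) implies both (ii) and (iv).

A weak order in $P_n$ either lies in one chain or meets each chain at most once. It thus has at most $n$ points, and $s(G_n)=n$. In $T_k$, a weak order that contains $[0,1)$ misses one of the two copies of $T_{k-1}$. By induction $s(D_k)\geqslant k+1$, and equality holds because the intervals of each length form a chain. So if $s=s(L)$ is finite, then $X$ contains neither $P_{s+1}$ nor $T_s$. This shows that (iv) implies (iii), and \eqref{eq:upper} provides the function $\Phi$.

For the lower estimate in \eqref{eq:main}, write $K=K(L)$ and take $n=\lfloor2^{4K}\rfloor+1$ and $k=\lfloor32K\rfloor+2$. By Lemma~\ref{lem:obstructions}, $X$ contains neither $P_n$ nor $T_k$. Hence \eqref{eq:s} gives
\[
\log s\leqslant(32K+2)(4K+5)\leqslant144(K+1)^2.
\]

Finally, let $L$ be finite and take $M=L$. Partition $X$ into $s$ weak orders. Each is a stack of antichains, and antichains are convex. Lemma~\ref{lem:approx} and \eqref{eq:AKS} give $K(L)\leqslant Cs\log(s+1)$.
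\end{proof}

\begin{proof}[Proof of the Corollary]
(i) The spectrum of a quotient embeds in the original spectrum. The spectrum of a finite subdirect product is the union of copies of the spectra of the factors.

(ii) A poset with no chain of more than $d+1$ points is a union of $d+1$ antichains, so bounded Krull dimension suffices. Conversely, if the spectrum of $L$ contains an $n$-point chain, then $L^n$ maps onto $G_n$.

(iii) If $Y^{(n)}=\varnothing$, then the lattice is a subdirect product of the power sets of the sets $Y^{(j)}\setminus Y^{(j+1)}$, $j<n$. Otherwise, every $Y^{(n)}$ is infinite. Fix $n$. Using disjoint shrinking balls, choose distinct points $y_{i,w}$, where $1\leqslant i\leqslant n$ and $w\in\mathbb N^j$ with $0\leqslant j<n$, such that $y_{i,(w,l)}\to y_{i,w}$ as $l\to\infty$ and all the sets $\{y_{i,w}\colon|w|<j\}$, $j\leqslant n$, are closed.

Fix a free ultrafilter on $\mathbb N$. For a closed set $A$, consider those $j<n$ for which $\{w\in\mathbb N^j\colon y_{i,w}\in A\}$ belongs to the $j$-th Fubini power of the ultrafilter. They form an initial segment; let $h_i(A)$ be its length. Then $(h_1,\ldots,h_n)$ is a homomorphism onto $G_n$.

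(iv) Young's lattice consists of the finite down-sets of $\mathbb N^2$. The points $(in+j,(n-i)n+j)$, $1\leqslant i,j\leqslant n$, form a copy of $P_n$, and restriction to it is a homomorphism onto $G_n$. For the divisibility lattice, take the exponents of the first $n$ primes, truncated at $n$.
\end{proof}

\section{The constants $K(L)$}\label{sec:constants}

For the usual parameters of a lattice, the worst case can be determined up to a universal factor. The \emph{width} of a poset is the supremum of the sizes of its antichains.

\begin{theorem}\leavevmode
\begin{enumerate}
\item Every lattice $L$ of subsets of an $m$-element set, $m\geqslant2$, has $K(L)\leqslant C\log m$. Some such lattice has $K(L)\geqslant\frac1{32}(\log m-3)$.
\item Every bounded distributive lattice $L$ of Krull dimension $d$ has $K(L)\leqslant14(d+1)$. Some such lattice has $K(L)\geqslant\frac12(d-1)$.
\item Every distributive lattice $L$ whose spectrum has width $w\geqslant1$ has $K(L)\leqslant w$. Some such lattice has $K(L)\geqslant\frac1{32}(w-2)$.
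\item Every product $L$ of $w$ chains has $K(L)\leqslant\lceil\log w\rceil$. For $L=\mathbb Z^w$ and $L=\mathbb R^w$ we have $K(L)\geqslant\frac14\log w$.
\end{enumerate}
\end{theorem}

We prove the four parts in turn.

\subsection{The size of the ground set}
The poset $T_n$ has $2^{n+1}-1$ points, so the lower bound follows from Lemma~\ref{lem:obstructions}.

For the upper bound, let $f$ be $1$-modular. After subtracting a nearest modular function, we have $\|f\|_\infty=\dist(f,\Mod(L))=:\Delta$. By Lemma~\ref{lem:sort}(iii) there are two balanced tuples such that $f=\Delta$ throughout the first and $f=-\Delta$ throughout the second. Put $N=4m^2$. Draw $A_1,\ldots,A_N$ from the first tuple and $B_1,\ldots,B_N$ from the second, uniformly and independently.

For each point $x$ of the ground set, the difference
\[
e(x)=\#\{i\colon x\in A_i\}-\#\{i\colon x\in B_i\}
\]
has mean zero and variance at most $N$. Hence some outcome satisfies $\sum_x|e(x)|\leqslant m\sqrt N=N/2$. The point $x$ distinguishes $A_j^*$ from $B_j^*$ for exactly $|e(x)|$ indices $j$, so the two sorted forms differ in at most $N/2$ places. Sorting both tuples, we obtain
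\[
2\Delta N=\sum_{i=1}^N\big(f(A_i)-f(B_i)\big)\leqslant2\sigma(N)+\Delta N.
\]
By \eqref{eq:AKS}, $\Delta\leqslant2\sigma(N)/N\leqslant C\log m$.\qed

\subsection{The Krull dimension}
Fix $M$ as before and put $h=d+1$. We construct sets $X=V_h\supseteq\dots\supseteq V_0=\varnothing$ in $L$ such that $M$-chains in $V_j$ have at most $j$ points and each $V_j\setminus V_{j-1}$ is flat. Given $V_j$, the tops of its $j$-point $M$-chains form a closed flat up-set of $V_j$. By compactness they lie in a flat clopen up-set of $V_j$, which we remove to obtain $V_{j-1}$.

For $A\in M$ put $A_j=V_{j-1}\cup(A\cap V_j)$. If $f$ is $1$-modular, then
\[
|f(A\cap V_j)-f(A\cap V_{j-1})-f(A_j)+f(V_{j-1})|\leqslant1.
\]
Summing over $j$ shows that $f(A)$ is within $h$ of $\sum_jf(A_j)$ plus a constant. As in Lemma~\ref{lem:approx}, each function $A\mapsto f(A_j)$ is within $13$ of $\Mod(M)$. Hence $K(L)\leqslant14h$.

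The lower bound adapts Alekseev's weight argument for selection networks (see \cite[Section 5.3.4]{Knuth}). Let $N=2^d$, and let $P$ consist of the subsets of $\{1,\ldots,N\}$ of sizes $1,2,4,\ldots,N$, ordered by inclusion. Then $L=\J(P)$ has Krull dimension $d$. Put $f(P)=d+1$ and
\[
f(A)=\min\{\log|S|\colon S\in P\setminus A\}\qquad(A\neq P).
\]
Clearly $f(A\cap B)=\min\{f(A),f(B)\}$. Any $S,S'\in P$ lie in a common member of $P$ of size at most $2\max\{|S|,|S'|\}$. It follows that
\[
0\leqslant f(A\cup B)-\max\{f(A),f(B)\}\leqslant1,
\]
so $f$ is $1$-modular. It vanishes on the down-sets $A_i=\{S\colon i\notin S\}$, $i\leqslant N$. Their sorted form is $A_j^*=\{S\colon|S|<j\}$, and
\[
\sum_{j=1}^Nf(A_j^*)=\sum_{j=1}^N\lceil\log j\rceil=N(d-1)+1.
\]
By \eqref{eq:lower}, $K(L)\geqslant(d-1)/2$.\qed

\begin{remark}[Polyhedra]
Finitely many compact polyhedra in $\mathbb R^d$ are subcomplexes of a common simplicial complex, and its lattice of subcomplexes has Krull dimension at most $d$. By \eqref{eq:dual}, every $1$-modular function on the compact polyhedra in $\mathbb R^d$ is therefore within $14(d+1)$ of a valuation.
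\end{remark}

\subsection{The width}
For every $M$, the poset of cells has width at most $w$. By Dilworth's theorem it is a union of $w$ chains. Counting the cells of a chain that lie in $A$ defines a homomorphism $M\to\mathbb Z$. By Lemma~\ref{lem:sort}(ii), every $N$-tuple in $M$ is therefore sorted by at most $wN$ comparators, and \eqref{eq:dual} gives $K(L)\leqslant w$. For the lower bound, note that $T_{w-1}$ has width $w$ and apply Lemma~\ref{lem:obstructions}.\qed

\subsection{Products of chains}
Both $\mathbb Z^w$ and $\mathbb R^w$ map onto $G_w$, which gives the lower bound.

Put $l=\lceil\log w\rceil$. Choose partitions $\Pi_0,\ldots,\Pi_l$ of the coordinates such that $\Pi_0$ has one part, $\Pi_l$ consists of singletons, and $\Pi_{j+1}$ splits each part of $\Pi_j$ into at most two. For a finitely supported probability measure $\lambda$ on $L$, let $\lambda_j$ be the product of its marginals on the parts of $\Pi_j$.

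Let $x$ and $y$ be independent with law $\lambda_j$. In every part that is split, exchange their coordinates on one of the two pieces. The resulting points $x'$ and $y'$ each have law $\lambda_{j+1}$, and they have the same join and meet as $x$ and $y$. Thus $|f(x)+f(y)-f(x')-f(y')|\leqslant2$ for every $1$-modular $f$, and so
\[
\Big|\int f\,d\lambda_j-\int f\,d\lambda_{j+1}\Big|\leqslant1.
\]
The empirical measures of two balanced tuples have the same one-dimensional marginals, and hence the same $\lambda_l$. By \eqref{eq:dual}, $K(L)\leqslant l$.\qed

\section{Closing remarks}

Neither obstruction can be dropped from the Main Theorem. No $P_n$ contains $T_2$, because every subposet of $P_n$ is a disjoint union of mutually incomparable chains. No $T_n$ contains $P_2$, because $I<J$ and $I'<J'$ imply $I<J'$ or $I'<J$.

The two families also limit possible improvements of \eqref{eq:main}. We have seen that $K(G_n)$ has order $\log s(G_n)$, whereas $K(D_n)$ has order $s(D_n)$. So for finite lattices our upper bound is optimal up to a logarithmic factor, and the lower bound cannot be raised beyond order $\log s$. We do not know whether $K(L)$ always lies between constant multiples of $\log s(L)$ and $s(L)$.

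The Boolean case enters only through \eqref{eq:KR}, and our arguments say nothing new about the exact values of the constants studied in \cite{FFT,GGK,HK}. We also leave open the classification of stable lattices that are not distributive.

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi, Sorting in $c\log n$ parallel steps, \emph{Combinatorica} 3 (1983), 1--19.

\bibitem{AJHL} M.~O.~Albertson, R.~E.~Jamison, S.~T.~Hedetniemi, and S.~C.~Locke, The subchromatic number of a graph, \emph{Discrete Math.} 74 (1989), 33--49.

\bibitem{BKP} R.~Badora, T.~Kochanek, and B.~Przebieracz, Approximate homomorphisms on lattices, arXiv:1712.03513.

\bibitem{BPR} A.~V.~Bondarenko, A.~Prymak, and D.~Radchenko, On concentrators and related approximation constants, \emph{J.~Math.~Anal.~Appl.} 402 (2013), 234--241.

\bibitem{BFNW} H.~Broersma, F.~V.~Fomin, J.~Ne\v{s}et\v{r}il, and G.~J.~Woeginger, More about subcolorings, \emph{Computing} 69 (2002), 187--203.

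\bibitem{CDDK} F.~Chierichetti, A.~Das, A.~Dasgupta, and R.~Kumar, Approximate modularity, in: \emph{Proc.~56th IEEE Symposium on Foundations of Computer Science}, 2015.

\bibitem{CSS} M.~Chudnovsky, A.~Scott, and P.~Seymour, Excluding pairs of graphs, \emph{J.~Combin.~Theory Ser.~B} 106 (2014), 15--29.

\bibitem{DP} B.~A.~Davey and H.~A.~Priestley, \emph{Introduction to Lattices and Order}, 2nd ed., Cambridge University Press, 2002.

\bibitem{FFT} U.~Feige, M.~Feldman, and I.~Talgam-Cohen, Approximate modularity revisited, \emph{SIAM J.~Comput.} 49 (2020), 67--97.

\bibitem{GGPR} R.~Gandhi, B.~Greening, S.~Pemmaraju, and R.~Raman, Sub-coloring and hypo-coloring interval graphs, \emph{Discrete Math.~Algorithms Appl.} 2 (2010), 331--345.

\bibitem{GGK} M.~Gnacik, M.~Guzik, and T.~Kania, Approximate modularity: Kalton's constant is not smaller than 3, \emph{Proc.~Amer.~Math.~Soc.} 149 (2021), 661--669.

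\bibitem{HK} B.~S.~Ho and T.~Kania, A new bound for the Kalton--Roberts constant, arXiv:2606.06807.

\bibitem{KR} N.~J.~Kalton and J.~W.~Roberts, Uniformly exhaustive submeasures and nearly additive set functions, \emph{Trans.~Amer.~Math.~Soc.} 278 (1983), 803--816.

\bibitem{Kan} T.~Kania, Approximate homomorphisms on orthomodular lattices, arXiv:2608.08723.

\bibitem{Knuth} D.~E.~Knuth, \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}, 2nd ed., Addison-Wesley, 1998.

\bibitem{Paw} B.~Pawlik, Approximately additive set functions, \emph{Colloq.~Math.} 54 (1987), 163--164.

\bibitem{Ribe} M.~Ribe, Examples for the nonlocally convex three space problem, \emph{Proc.~Amer.~Math.~Soc.} 73 (1979), 351--355.

\end{thebibliography}
\end{document}
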